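\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lra}{\Longrightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\renewcommand{\S}{\mathbb S}
\renewcommand{\P}{\mathbb P}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\renewcommand{\L}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\vp}{\mathrm v_P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
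\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A criterion for weak weak quenched limits]{A necessary and sufficient condition for weak weak quenched limits of a transient, one-dimensional random walk in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peterson and Samorodnitsky proved that, under Kesten's condition with index $\k<2$, the quenched law of the path of hitting times of a transient random walk in a random environment converges in distribution to a random probability measure. We determine exactly when such a limit exists. Assuming only that the environment is i.i.d.\ with $E\log\rho_0<0$, there is a nondegenerate limit if and only if the quenched mean of the first hitting time lies in the domain of attraction of a stable law of index $\k\in(0,2]$. The same condition is necessary and sufficient for an averaged limit law of the hitting times, and it yields the corresponding limit for the path of the walk. We also identify all limits along subsequences. For a class of arithmetic environments that includes $\w_0\in\{p,1-p\}$ with $\k<2$, we show that there are limits along geometric subsequences but no limit law.
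\end{abstract}

\maketitle

\section{Introduction and Notation}

A nearest-neighbor random walk in a random environment (RWRE) on $\Z$ is built in two steps. First an \emph{environment} $\w=\{\w_x\}\in(0,1]^\Z$ is drawn from a measure $P$. Then $X_n$ is the Markov chain that moves from $x$ to $x+1$ with probability $\w_x$, and to $x-1$ otherwise. Its law $P_\w^z$ when $X_0=z$ is the \emph{quenched} law, and $\P^z=\int P_\w^z\,P(d\w)$ is the \emph{averaged} law. We drop the superscript when $z=0$. Put $\rho_x=(1-\w_x)/\w_x$ and $T_x=\inf\{n\ge0:X_n=\fl x\}$. Our only standing assumptions are the following.

\begin{asm}\label{A1}
The $\w_x$ are i.i.d.\ under $P$, and $P(\w_0=1)<1$.
\end{asm}
\begin{asm}\label{A2}
$E_P\log^+\rho_0<\infty$ and $E_P\log\rho_0\in[-\infty,0)$.
\end{asm}

By Solomon's theorem \cite{Sol} the walk then tends to $+\infty$ with speed $\vp=1/E_P[E_\w T_1]\geq0$. Here
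\[
E_\w T_1=1+2W,\qquad W=\rho_0+\rho_0\rho_{-1}+\rho_0\rho_{-1}\rho_{-2}+\cdots .
\]
Most work on the fluctuations of the walk also assumes Kesten's condition:
\be\label{K}\tag{K}
\log\rho_0\text{ is non-arithmetic, and }E_P\rho_0^\k=1,\ E_P[\rho_0^\k\log\rho_0]<\infty\text{ for some }\k>0.
\ee
It implies $P(W>x)\sim Cx^{-\k}$ \cite{Kes,Gol}. Under \eqref{K}, Kesten, Kozlov and Spitzer \cite{KKS} proved that $T_n$ has a stable limit of index $\k\wedge2$ under $\P$. For $\k<2$ there is no almost sure quenched limit law \cite{PZ,Pet}. However, the quenched law of $T_n$, regarded as a random measure, converges in distribution \cite{PS13,DG,ESTZ}. Such a limit is called a \emph{weak weak quenched limit}.

Peterson and Samorodnitsky \cite{PS12} extended this result to paths. Let $D_\infty$ be the space of c\`adl\`ag functions on $[0,\infty)$ with the Skorohod $M_1$-topology. Let $\mathcal M_1(D_\infty)$ be the space of probability measures on it, with the weak topology, and let $\Lra$ denote convergence in distribution. Given constants $a_n>0$ and $b_n\in\R$, put
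\[
\T_n(t)=\frac{T_{nt}-tb_n}{a_n},\qquad m_n=P_\w(\T_n\in\cdot\,)\in\mathcal M_1(D_\infty).
\]

To describe the limits, let $\s,\s'\ge0$ and $\gamma\in\R$, and let $\L$ be a measure on $(0,\infty)$ that integrates $x^2\wedge1$. Take two standard Brownian motions $\mathsf B,\mathsf B'$, a Poisson process $\mathcal N=\sum_i\d_{(x_i,t_i)}$ with intensity $\L(dx)\,dt$, and standard exponential variables $\tau_i$, all independent. Consider the L\'evy process
\be\label{Z}
Z(t)=\gamma t+\s\mathsf B(t)+\s'\mathsf B'(t)+\lim_{\d\to0}\Big(\sum_ix_i\tau_i\ind{x_i>\d,\,t_i\le t}-t\int_{(\d,\infty)}(x\wedge1)\,\L(dx)\Big).
\ee
We write $\mu[\s,\s',\L,\gamma]$ for the conditional law of $Z$ given $(\mathsf B,\mathcal N)$. The random measure of \cite{PS12} is
\[
\mu_{\l,\k}=\mu[0,0,\l x^{-\k-1}dx,\gamma_{\l,\k}],\qquad \gamma_{\l,1}=\l,\quad \gamma_{\l,\k}=\frac{\l}{\k(1-\k)}\ \ (\k\ne1).
\]

\begin{thm}[\cite{PS12}]\label{old}
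Suppose that \eqref{K} holds with $\k<2$, and let $a_n=n^{1/\k}$. Then $m_n\Lra\mu_{\l,\k}$ for suitable $b_n$ and some $\l>0$.
\end{thm}

Under \eqref{K}, the constant $\l$ was computed in \cite{ESTZ}. The case $\k=2$ was treated in \cite{DG}, at a fixed time and for uniformly elliptic environments. Less is known without \eqref{K}. Kevei \cite{Kev1} showed that $W$ still has a regularly varying tail in certain cases where $E_P[\rho_0^\k\log\rho_0]=\infty$ or $E_P\rho_0^\k<1$. Basrak and Kevei \cite{BK} obtained averaged stable limits under sufficient conditions of this kind. In the arithmetic case the tail of $W$ carries a log-periodic factor \cite{Gri,Kev2}, and Kevei \cite{Kev2} asks when this factor is constant.

\subsection{Main Results}
Let $\xi\ge0$ be a random variable. For $\k\in(0,2)$ we say that $\xi$ satisfies $(\mathrm R_\k)$ if its tail is regularly varying with index $-\k$. We say that it satisfies $(\mathrm R_2)$ if $E(\xi\wedge x)^2$ is slowly varying. For nonconstant $\xi$ these are the classical conditions for attraction to a stable law of index $\k$ \cite[XVII.5]{Fel}.

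Let $\nu=\min\{j\ge1:\rho_0\cdots\rho_{j-1}<1\}$, $\bar\nu=E_P\nu$ and $\b=E_\w T_\nu$. Let $Q$ be $P$ conditioned on $\mathcal R=\{\rho_i\cdots\rho_{-1}<1\text{ for all }i\le-1\}$. Finally, put
\[
\Theta(s)=E_P\big[(1+W)^s-W^s\big].
\]

\begin{thm}\label{main}
Under Assumptions \ref{A1} and \ref{A2} the following are equivalent.
\begin{enumerate}
\item[(i)] $W$ satisfies $(\mathrm R_\k)$ for some $\k\in(0,2]$.
\item[(ii)] For some $a_n,b_n$, the variables $(T_n-b_n)/a_n$ converge in law under $\P$ to a nonconstant limit.
\item[(iii)] For some $a_n,b_n$, the random measures $m_n$ converge in distribution, and the limit is not the point mass at one deterministic path.
\end{enumerate}
Moreover, $W$ satisfies $(\mathrm R_2)$ if and only if $E_P\rho_0^2\le1$. The limits are as follows, where
\[
b_n=0\ \ (\k<1),\qquad b_n=\frac n{\bar\nu}E_Q[\b;\,\b\le a_n]\ \ (\k=1),\qquad b_n=\frac n{\vp}\ \ (\k>1).
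\]
\begin{enumerate}
\item[(a)] If $\k<2$ and $nP(2W>a_n)\to1$, then $m_n\Lra\mu_{\l,\k}$ with $\l=\k\Theta(\k)$.
\item[(b)] If $E_P\rho_0^2=1$ and $nE_P(2W\wedge a_n)^2\sim a_n^2$, then $m_n\Lra\mu[\s,\s,0,0]$ with $\s^2=1/\vp$.
\item[(c)] If $E_P\rho_0^2<1$ and $a_n=\sqrt n$, then $m_n\Lra\mu[\s,\s',0,0]$ with $\s^2=4\Var_P(W)/\vp$ and $\s'^2=E_P\Var_\w T_1$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (a) contains Theorem \ref{old} and also covers the environments of \cite{Kev1} with $\k<2$. Part (b) needs neither a non-arithmetic assumption nor a logarithmic moment; see \cite{JSz} for a related result on GARCH processes. Part (c) is essentially known \cite{KKS,Ali,Gsh} and is included to complete the list.
\end{rem}

We turn to the position of the walk. For a nondecreasing unbounded path $x$ let $\mathfrak Ix(t)=\inf\{s:x(s)>t\}$, and for any path let $\mathfrak Rx=-x$. With $a_n,b_n$ as in (a)--(c), put
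\[
\chi_n(t)=\frac{X_{\fl{a_nt}}}{n}\quad(\k<1),\qquad \chi_n(t)=\frac{X_{\fl{b_nt}}-nt}{na_n/b_n}\quad(\k\ge1).
\]

\begin{thm}\label{pos}
Suppose that $W$ satisfies $(\mathrm R_\k)$, and let $\mu$ be the limit of $m_n$ in Theorem \ref{main}. Then $P_\w(\chi_n\in\cdot\,)\Lra\mu\circ\mathfrak I^{-1}$ if $\k<1$, and $P_\w(\chi_n\in\cdot\,)\Lra\mu\circ\mathfrak R^{-1}$ if $\k\in[1,2]$.
\end{thm}

\begin{rem}
In these limit statements $n$ may be real, and $a_n$ and (for $\k\geq1$) $b_n$ may be changed by $o(a_n)$. They can therefore be chosen continuous in $n$, so Theorem \ref{pos} covers all time scales.
\end{rem}

Theorem \ref{main} rests on a description of all limits along subsequences, which requires no regularity of tails. In view of part (c), only the case $E_P\rho_0^2\in[1,\infty]$ is of interest.

\begin{thm}\label{sub}
Suppose that $E_P\rho_0^2\ge1$. Let $n\to\infty$ along any sequence of real numbers, and let $a_n>0$ and $b_n$ be arbitrary. The following are equivalent.
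\begin{enumerate}
\item[(i)] $(T_n-b_n)/a_n$ converges in law under $\P$.
\item[(ii)] $m_n$ converges in distribution.
\item[(iii)] There are $\s,\L,\gamma$ such that, weakly as finite measures on $[0,\infty)$,
\be\label{L}
\frac n{\bar\nu}(x^2\wedge1)\,Q(\b/a_n\in dx)\longrightarrow\s^2\d_0(dx)+(x^2\wedge1)\L(dx),
\ee
and $(nD(a_n)-b_n)/a_n\to\gamma$, where $D$ is defined in \eqref{defs} below.
\end{enumerate}
In that case $m_n\Lra\mu[\s,\s,\L,\gamma]$.
\end{thm}

The last result concerns environments that satisfy all of \eqref{K} except its first requirement.

\begin{thm}\label{lat}
Suppose that $\log\rho_0\in h\Z\cup\{-\infty\}$ a.s., with $h>0$ maximal. Suppose also that $E_P\rho_0^\k=1$ and $E_P[\rho_0^\k\log\rho_0]<\infty$ for some $\k\in(0,2)$.
\begin{enumerate}
\item[(a)] Along $n=e^{\k hk}$, $k=1,2,\dots$, with $a_n=2n^{1/\k}$ and $b_n=nD(a_n)$, we have $m_n\Lra\mu[0,0,\L,0]$. Here $\L\neq0$ and $\L(e^h\,\cdot)=e^{-\k h}\L$.
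\item[(b)] If in addition $\rho_0\le e^h$ a.s., then the tail of $W$ is not regularly varying, and statements (ii) and (iii) of Theorem \ref{main} both fail.
\end{enumerate}
\end{thm}

\begin{rem}
In particular, if $\w_0\in\{p,1-p\}$, then $T_n$ has a nondegenerate averaged limit law if and only if $E_P\rho_0^2\le1$. An explicitly solvable arithmetic example, in which $\rho_0$ can vanish, goes back to \cite{Sol}. We do not know whether part (b) holds without the assumption $\rho_0\le e^h$.
\end{rem}

Several ideas below come from earlier work. The ladder decomposition, the comparison with exponential variables and the matching of graphs in the $M_1$-topology are from \cite{PZ,PS13,ESTZ,PS12}. Those papers rely on the exact tail asymptotics that \eqref{K} provides. We replace these by inequalities that hold for every environment (Section \ref{env}), an exact formula for the coupling error (Section \ref{comp}), and a martingale argument (Section \ref{expo}). Section \ref{tails} relates the tails of $\b$ and $W$. It uses Goldie's renewal identity \cite{Gol}, a telescoping sum similar to that of \cite{BJMW}, and the approach to inverse problems for regular variation of \cite{JMRS}.

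\section{Random Environment}\label{env}

From here on we assume $E_P\rho_0^2\ge1$, except in the proof of Theorem \ref{main}(c) and in Section \ref{position}. In particular $P(\rho_0>1)>0$. The letters $c,C$ denote positive constants that may change from line to line. Let
\[
\Pi_{i,j}=\prod_{k=i}^j\rho_k,\qquad R_{i,j}=\sum_{k=i}^j\Pi_{i,k},\qquad R_i=R_{i,\infty},\qquad W_j=\sum_{i\le j}\Pi_{i,j},
\]
with the usual conventions for empty sums and products. Then $W=W_0$ has the law of $R_0$, and $E_\w^jT_{j+1}=1+2W_j$ (see \cite{Zei}). The potential $V_j=\log\Pi_{0,j-1}$ is a random walk drifting to $-\infty$, so $\bar\nu<\infty$ and $P(\mathcal R)>0$. For some $j_0$, the probability that $V_j<-1$ for all $j\ge j_0$ is positive. Hence, for every interval $I$ of length one and every starting point of $V$,
\be\label{occ}
P(V\text{ visits }I\text{ at least }k\text{ times})\le Ce^{-ck}.
\ee

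The ladder locations are $\nu_0=0$ and $\nu_i=\min\{j>\nu_{i-1}:\Pi_{\nu_{i-1},j-1}<1\}$. On $\mathcal R$ they are the return times of the shift $\theta$ to $\mathcal R$. So $Q$ is invariant under $\theta^\nu$, and Kac's formula gives
\be\label{kac}
E_Q\sum_{j=0}^{\nu-1}g(\theta^j\w)=\bar\nu\,E_Pg .
\ee
The blocks $\{\w_x:\nu_{i-1}\le x<\nu_i\}$ are i.i.d., with the same law under $P$ and $Q$. Put
\[
\ell_i=\nu_i-\nu_{i-1},\quad q_i=\Pi_{\nu_{i-1},\nu_i-1}<1,\quad B_i=R_{\nu_{i-1},\nu_i-1},\quad Y_i=W_{\nu_i-1},\quad \b_i=E_\w^{\nu_{i-1}}T_{\nu_i}.
\]
We write $B=B_1=\sum_{j=1}^\nu e^{V_j}$, and note that $\b=\b_1$. The formula for $E^j_\w T_{j+1}$ gives
\be\label{rec}
\b_i=\alpha_i+2B_iY_{i-1},\qquad Y_i=y_i+q_iY_{i-1},\qquad R_0=\sum_{i\ge1}q_1\cdots q_{i-1}B_i,
\ee
where $\alpha_i\ge2B_i$ and $y_i\ge0$ depend only on the $i$th block. We shall use the tails
\[
F(x)=Q(\b>x),\qquad G(x)=P(B>x),\qquad H(x)=P(W>x),
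\]
and the functions
\be\label{defs}
u_1(a)=E_Q(\b\wedge a),\qquad u_2(a)=E_Q(\b\wedge a)^2,\qquad D(a)=\frac{u_1(a)}{E_P[\nu;\,B\le a]}.
\ee
Finally, let $M=\sup_{j\ge0}\Pi_{0,j}$ and $A=\sum_{j=0}^{\nu-1}e^{-V_j/2}$. For $v\ge0$, let $G_v$ be the tail of $\sum_{j=1}^\nu e^{V_j}$ when $V$ starts from $v$ and $\nu$ is still its first time below $0$.

\begin{lem}\label{tail}
There is $K<\infty$ such that the following hold for all $x,y>0$, $t\ge1$ and $v\geq0$.
\begin{enumerate}
\item[(a)] $G_v(x)\le Ce^{Kv}G(x)$. Each of the functions $g=F,G,H$ satisfies $g(x/t)\le Ct^Kg(x)$, and hence $g(t)\ge ct^{-K}$.
\item[(b)] $P(R_0>ty,\,M\le y)\le Ce^{-ct}P(M>y)$. Consequently $Y_0$ has exponential tails under $Q$, $H(y)\le CP(M>y)$, and $H(x)H(y)\le CH(xy)$.
\item[(c)] $Q(A\ge t,\,\b>x)\le Ce^{-ct}G(x)$ for $x\ge2$. Consequently $G\le F\le CG\le CH$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $v_0>0$ with $p=P(V_1\ge v_0)>0$. Forcing the first $k$ steps of $V$ to be at least $v_0$ gives $G\ge p^kG_v$ for $v\le kv_0$. Also $G_v(x)\ge G(e^{-v}x)$. This proves (a) for $G$, and the same argument applies to the tail of $M$. For $H$ and $F$, part (a) will follow from the comparisons in (b) and (c).

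(b) Suppose that $M\le y$ and $R_0>ty$. Then, for some integer $l\ge0$, the sequence $(V_j)_{j\ge1}$ visits $(\log y-l-1,\log y-l]$ more than $(1-e^{-1/2})te^{l/2}$ times. The first visit requires $M>ye^{-l-1}$. By \eqref{occ}, the probability in question is at most
\[
C\sum_{l\ge0}e^{Kl-cte^{l/2}}P(M>y)\le Ce^{-ct}P(M>y).
\]
The choice $y=1$ gives the claim about $Y_0$, and $t=1$ gives $H(y)\le CP(M>y)$. Stopping when $\Pi_{0,j}$ first exceeds $y$ shows that $H(xy)\ge P(M>y)H(x)$.

(c) Let $L_l$ be the number of $j<\nu$ with $V_j\in[l,l+1)$. Split the sum defining $B$ at the $k$th such $j$. If $B>x$, then one of the two parts exceeds $x/2$. The Markov property and \eqref{occ} give
\[
P(L_l\ge2k,\,B>x)\le Ce^{-ck}\big(G(x/2)+G_{l+1}(x/2)\big)\le Ce^{Kl-ck}G(x).
\]
If $A\ge t$, then $L_l\ge(1-e^{-1/4})te^{l/4}$ for some $l$. Summing over $l$ gives $P(A\ge t,B>x)\le Ce^{-ct}G(x)$. Since $Y_0$ is independent of the first block, the same bound holds under $Q$ for $A'=1+2A+2Y_0$ in place of $A$.

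Next, $\nu\le1+B$ and $\sum_{0\le i\le j<\nu}\Pi_{i,j}\le AB$, so $\b\le1+A'B$. Therefore, for $x\ge2$,
\[
Q(A\ge t,\,\b>x)\le\sum_{k\ge\fl t}Q\Big(A'\ge k,\ B>\frac{x}{2(k+1)}\Big)\le Ce^{-ct}G(x).
\]
The last claim follows because $A\ge1$, $B\le\b$ and $B\le R_0$.
\end{proof}

\begin{lem}\label{mom}
For $s>0$ the conditions $E_P\rho_0^s<1$, $E_PW^s<\infty$ and $E_Q\b^s<\infty$ are equivalent. Moreover, as $a\to\infty$,
\[
u_2(a)\to\infty\qquad\text{and}\qquad u_1(a)^2\,E_P[\nu^2;\,B\le a]=o(u_2(a)).
\]
In particular $u_1(a)^2=o(u_2(a))$.
\end{lem}

\begin{proof}
The identity $E_PW^s=E_P\rho_0^s\,E_P(1+W)^s$ shows that the second condition implies the first. The converse follows from Minkowski's inequality, or from subadditivity if $s<1$. The same inequalities, applied to the last formula in \eqref{rec}, show that $E_PW^s<\infty$ if and only if $E_PB^s<\infty$. Lemma \ref{tail}(c) completes the equivalence. Taking $s=2$ gives $u:=u_2(a)\to\infty$.

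Since $\log^+B\le\log\nu+\sum_{j<\nu}\log^+\rho_j$, Wald's identity gives $E_P\log^+B<\infty$. Hence $F(y)=o(1/\log y)$. We have $u_1(a)\le y+(uF(y))^{1/2}$ for every $y$, and the choice $y=u^{1/4}$ gives $u_1(a)^2=o(u/\log u)$.

It remains to show that $E_P[\nu^2;B\le a]\le C\log u$. For $x\ge2$ let $\nu^{(x)}$ be the number of $j<\nu$ with $V_j\le\log x$. Then $\nu^{(x)}=\nu$ on $\{B\le x\}$. By \eqref{occ}, the mean time that $V$ spends in $[0,\log x]$ is at most $C\log x$ from any starting point. The Markov property gives $E_P(\nu^{(x)})^k\le k!\,\bar\nu\,(C\log x)^{k-1}$. Also $G(x)\le u/x^2$ for $x\le a$. Decomposing $\{u<B\le a\}$ dyadically, we obtain
\[
E_P[\nu^2;B\le a]\le C\log u+C\sum_{j\ge0}\big(\log(2^{j+1}u)\big)^{3/2}\frac{u^{1/2}}{2^ju}\le C\log u.\qedhere
\]
\end{proof}

\section{Topological Generalities}

Recall from \cite[Chapter 12]{Whi} that $D_\infty$ is Polish. The distance $d_t^{M_1}$ is the infimum of the uniform distances between parametric representations of the completed graphs over $[0,t]$. The topology of $D_\infty$ is given by $d^{M_1}_\infty=\int_0^\infty e^{-t}(d_t^{M_1}\wedge1)\,dt$.

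\subsection{Replicas}
By $k$ \emph{replicas} of a random probability measure $\mu$ we mean $k$ random elements that are conditionally i.i.d.\ with law $\mu$. Their joint law is $E\mu^{\otimes k}$. The next fact is standard in the theory of exchangeability \cite{Ald}.

\begin{lem}\label{rep}
Let $\mu_n,\mu$ be random probability measures on a Polish space. If $E\mu_n^{\otimes k}\to E\mu^{\otimes k}$ weakly for every $k$, then $\mu_n\Lra\mu$.
\end{lem}
\begin{proof}
Tightness of the measures $E\mu_n$ implies tightness of the laws of the $\mu_n$. For bounded continuous $f_1,\dots,f_k$, every subsequential limit $\mu'$ satisfies $E\prod_j\mu'(f_j)=E\prod_j\mu(f_j)$. These moments determine the law of $\mu'$.
\end{proof}

\subsection{Inverses and triangular arrays}
We need two results from the literature.

\begin{lem}[{\cite[Corollary 13.6.4 and Theorem 13.7.1]{Whi}}]\label{inv}
Let $x_n\in D_\infty$ be nonnegative, nondecreasing and unbounded, and let $\iota(t)=t$.
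\begin{enumerate}
\item[(a)] If $x_n\to x$ with $x$ strictly increasing and unbounded, then $\mathfrak Ix_n\to\mathfrak Ix$ locally uniformly.
\item[(b)] If $r_n\to\infty$ and $r_n(x_n-\iota)\to x$ with $x(0)=0$, then $r_n(\mathfrak Ix_n-\iota)\to-x$ in $D_\infty$.
\end{enumerate}
\end{lem}

Fix a compactly supported Lipschitz map $\mathsf h:\R^k\to\R^k$ that equals the identity near $0$.

\begin{lem}\label{JS}
For each $N$ let $(U_i)_{i\ge1}$ be identically distributed vectors in $\R^k$, adapted to a filtration $(\mathcal F_i)$, with $U_1\to0$ in probability as $N\to\infty$. Suppose that the sum of $\fl N$ independent copies of $U_1$ converges in law to $\mathbf Z(1)$, where $\mathbf Z$ is a L\'evy process. Suppose also that
\[
\max_{j\le Nt}\Big|\sum_{i\le j}\big(E[f(U_i)|\mathcal F_{i-1}]-Ef(U_1)\big)\Big|\to0\quad\text{and}\quad\sum_{i\le Nt}\big|E[\mathsf h(U_i)|\mathcal F_{i-1}]\big|^2\to0
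\]
in $L^1$, for every $t$ and every Lipschitz $f$ that is constant outside a ball. Then the process $t\mapsto\sum_{i\le Nt}U_i$ converges in law to $\mathbf Z$ in the $J_1$-topology.
\end{lem}
\begin{proof}
Let $g$ be Lipschitz, zero near $0$ and constant outside a ball. By the classical theorem on independent arrays \cite[Theorem VII.2.35]{JS}, the quantities $NE\mathsf h(U_1)$, $N\Cov\mathsf h(U_1)$ and $NEg(U_1)$ converge to the corresponding characteristics of $\mathbf Z$. The hypotheses give the same convergence for the sums of the conditional versions of these quantities, in probability and locally uniformly in time. By \cite[Theorem VIII.2.29]{JS}, this implies the functional convergence.
\end{proof}

\section{Comparison with sums of exponentials}\label{comp}

In this section and the next we write $a=a_n$ and $N=n/\bar\nu$. We denote by $\Q$ the averaged law when the environment has law $Q$. By Lemma \ref{mom}, condition \eqref{L} implies that $a\to\infty$ and
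\be\label{scale}
nu_2(a)=O(a^2),\qquad \sqrt n\,u_1(a)=o(a),\qquad\lim_{L\to\infty}\limsup_{n}nF(La)=0.
\ee
Let $(\tau_i)$ be i.i.d.\ standard exponential variables under $P_\w$, and put
\[
\S_n(t)=\frac1a\sum_{i\le Nt}\big(\b_i\tau_i-u_1(a)\big).
\]
Theorem \ref{sub} follows from two propositions.

\begin{prop}\label{Slim}
Assume \eqref{L}, and let the environment have law $Q$. For every $k$, the joint law of $k$ replicas of $P_\w(\S_n\in\cdot\,)$ converges in the $J_1$-topology to that of $k$ replicas of $\mu[\s,\s,\L,0]$.
\end{prop}

\begin{prop}\label{close}
Assume \eqref{L}, and let $b_n=nD(a)$. The walk and $(\tau_i)$ can be coupled under $P_\w$ so that $d_\infty^{M_1}(\T_n,\S_n)\to0$ in $\Q$-probability.
\end{prop}

We shall use the following decomposition of $\Delta_i=T_{\nu_i}-T_{\nu_{i-1}}$. The walk makes a geometric number of \emph{failed} excursions from $\nu_{i-1}$, which return there before reaching $\nu_i$. It then makes one \emph{successful} excursion to $\nu_i$. The number of failures is independent of the durations of the excursions. If $B_i>0$, the success probability is $(1-\w_{\nu_{i-1}})/B_i$.

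\begin{proof}[Proof of Theorem \ref{sub}]
\emph{(iii) implies (i) and (ii).} Under $Q$, the two propositions show that the replicas of $m_n$ converge to those of $\mu[\s,\s,\L,\gamma]$. We pass to $P$ as in \cite{PS12}. Take environments with laws $P$ and $Q$ that agree on $[0,\infty)$. Let the two walks make the same decision on their $j$th visits to $x$, for all $j\geq1$ and $x\ge0$. Their hitting times then differ by at most the total time the two walks spend at negative sites, which is finite. Since $a\to\infty$, the replicas have the same limit under $P$. Lemma \ref{rep} gives (ii) with the stated limit. Since $Z$ is a.s.\ continuous at $t=1$, we also get (i).

\emph{(i) implies (iii).} Suppose that $\nu_i\le n$. Given all the other variables, $T_n$ is a strictly increasing function of the number of failures in block $i$. Hence $P_\w(T_n=j)\le1/B_i$ for every $j$, and
\[
P_\w(|T_n-b_n|\le La)\le(2La+1)/B_i .
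\]
With probability tending to one this holds for all $i\le N/2$. As $B$ is unbounded, tightness in (i) forces $a\to\infty$. It follows that
\[
\limsup_nP\Big(\max_{i\le N/2}B_i>5La\Big)\le2\limsup_n\P(|T_n-b_n|>La).
\]
The right side vanishes as $L\to\infty$. Since the $B_i$ are i.i.d.\ and $F\le CG$, the last statement of \eqref{scale} holds.

Suppose that $nu_2(a)/a^2\to\infty$ along a subsequence. Choose $a'>a$ with $nu_2(a')=a'^2$. Then $a'/a\to\infty$, so $nF(\e a')\to0$ for every $\e>0$. Thus \eqref{L} holds for $a'$, with $\L=0$ and $\s^2=1/\bar\nu$. By the first part of the proof, $(T_n-nD(a'))/a'$ has a nondegenerate normal limit. This is impossible, because $(T_n-b_n)/a'\to0$ in probability.

The measures on the left of \eqref{L} are therefore relatively compact. Along a subsequence on which they converge, $(T_n-nD(a))/a$ has an infinitely divisible limit. Its Gaussian variance is $2\s^2$, and its L\'evy measure has tail $y\mapsto\int e^{-y/x}\L(dx)$. This limit is a translate of the limit in (i). By uniqueness of Laplace transforms, $\s$ and $\L$ do not depend on the subsequence. So \eqref{L} holds, and comparing the two limit laws shows that $(nD(a)-b_n)/a$ converges.

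\emph{(ii) implies (iii).} The averaged law of $\T_n$ converges, so $\T_n(t)$ converges in law for some $t>0$. By the previous step, (iii) holds for the sequence $(tn,a_n,tb_n)$. It then holds for $(n,a_n,b_n)$, by homogeneity.
\end{proof}

Proposition \ref{Slim} is proved in Section \ref{expo}. For Proposition \ref{close} we need two lemmas. Let $s_i\le\b_i$ be the quenched mean duration of the successful excursion in block $i$, and let
\[
\Xi_i=\sum_{y<\nu_i}(1+2W_y)^2\,\Pi_{y+1,\nu_i-1}.
\]
This sum is a.s.\ finite. By monotonicity it suffices to check this with $\rho_x\vee\d$ in place of $\rho_x$, for a small $\d$. Then both $\Pi_{y+1,-1}$ and $(1+2W_y)\Pi_{y+1,-1}$ are $e^{-(c+o(1))|y|}$ as $y\to-\infty$, with the same $c>0$.

\begin{lem}\label{couple}
There is a coupling in which the pairs $(\Delta_i,\tau_i)$ are independent under $P_\w$ and
\[
E_\w(\Delta_i-\b_i\tau_i)^2=\Var_\w\Delta_i-\b_i^2+2\b_is_i\le2B_i\Xi_{i-1}+2\b_is_i .
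\]
\end{lem}

\begin{lem}\label{succ}
$E_Q[\b s_1;\,\b\le a]=o(u_2(a))$ as $a\to\infty$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{close}]
Fix $t$ and $L\ge1$, and let $\mathcal E=\{\b_i\le La\text{ for }1\le i\le Nt\}$. By \eqref{scale}, $\limsup_nQ(\mathcal E^c)$ is small when $L$ is large. So in the first two steps we may work on $\mathcal E$.

\emph{Step 1: the crossing times.} If $\nu_{j-1}\le y<\nu_j$, then $(1+2W_y)\Pi_{y+1,\nu_j-1}\le1+2Y_j$. Hence $\Xi_j\le q_j\Xi_{j-1}+\b_j(1+2Y_j)$. Iterating and using \eqref{rec},
\[
\sum_{i\le Nt}B_i\Xi_{i-1}\le\Xi_0R_0+\sum_{1\le j<i\le Nt}\b_j(1+2Y_j)\,q_{j+1}\cdots q_{i-1}B_i .
\]
The first term is finite and does not depend on $n$. On $\mathcal E$ we may truncate $\b_j$ and $B_i$ at $La$. By independence of the blocks and the Cauchy--Schwarz inequality, the truncated sum has mean at most $Cnu_2(La)^{1/2}u_1(La)=o(a^2)$. By Lemma \ref{succ}, the mean of $\sum_{i\le Nt}\b_is_i$ on $\mathcal E$ is also $o(a^2)$. Lemma \ref{couple} and Kolmogorov's inequality under $P_\w$ now give
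\be\label{s1}
\frac1a\max_{k\le Nt}\Big|T_{\nu_k}-\sum_{i\le k}\b_i\tau_i\Big|\to0\quad\text{in $\Q$-probability}.
\ee

\emph{Step 2: the centering.} Write $D=D(a)$, so that $D\le Cu_1(a)$ and
\[
\ell_iD-u_1(a)=D\big(\ell_i\ind{B_i\le a}-E_P[\nu;B\le a]\big)+D\ell_i\ind{B_i>a}.
\]
By Lemma \ref{mom}, $D^2E_P[\nu^2;B\le La]=o(a^2/n)$. So the first terms on the right are i.i.d.\ and centered, with variance $o(a^2/n)$. Since $G(a)=O(1/n)$, the Cauchy--Schwarz inequality shows that each second term has mean $o(a/n)$ on $\mathcal E$. Therefore
\be\label{s2}
\frac1a\max_{k\le Nt}|\nu_kD-ku_1(a)|\to0,\quad\text{and hence}\quad\frac Da\max_{k\le Nt}\ell_k\to0,
\ee
in probability.

\emph{Step 3: matching the graphs.} Let $z_k=\T_n(\nu_k/n)$ and $\U_n(t)=z_{\fl{Nt}}$. By \eqref{s1} and \eqref{s2}, $\U_n-\S_n\to0$ locally uniformly in probability. On $[\nu_k/n,\nu_{k+1}/n]$ the path $\T_n$ is within $D\ell_{k+1}/a$ of
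\[
\T_n'(t)=z_k+\frac{T_{nt}-T_{\nu_k}}{\Delta_{k+1}}(z_{k+1}-z_k).
\]
By \eqref{s2}, it remains to compare $\T'_n$ with $\U_n$.

The path $\T_n'$ moves monotonically from $z_k$ to $z_{k+1}$ on $[\nu_k/n,\nu_{k+1}/n]$, and $\U_n$ does the same on $[k/N,(k+1)/N]$. We parametrize these pieces of the two completed graphs so that their space coordinates agree. By the law of large numbers for $\nu_k$, the time coordinates differ by $o(1)$ on bounded time intervals.

Fix $t>2\eta>0$, and use this matching up to $k=\fl{N(t-\eta)}$. With probability tending to one, the rest of both graphs over $[0,t]$ lies in a box of width $2\eta$ whose height is the oscillation of $\U_n$ on $[t-2\eta,t+2\eta]$. By Proposition \ref{Slim}, $\U_n$ converges to a process that is a.s.\ continuous at $t$. Letting $n\to\infty$ and then $\eta\to0$ shows that $d_t^{M_1}(\T_n',\U_n)\to0$ in probability. Integration over $t$ finishes the proof.
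\end{proof}

\begin{proof}[Proof of Lemma \ref{couple}]
It is enough to treat $i=1$. Let $m$ be the mean number of failures. A Poisson variable with parameter $m\tau_1$ is geometric with mean $m$, and we take it as the number of failures. Then $E_\w[\Delta_1|\tau_1]=s_1+(\b-s_1)\tau_1$. So $\Cov_\w(\Delta_1,\tau_1)=\b-s_1$, which gives the equality.

Let $g(x)$ be the mean number of visits to $x$ before $T_\nu$, so that $\sum_xg(x)=\b$. By the Markov property, $E_\w T_\nu^2\le2\sum_xg(x)E_\w^xT_\nu$. For $0\le x<\nu$ we have $E_\w^xT_\nu\le\b$, and for $x<0$ we have $E_\w^xT_\nu=\b+\sum_{x\le y<0}(1+2W_y)$. Thus
\be\label{var}
\Var_\w T_\nu-\b^2\le2\sum_{y<0}(1+2W_y)\sum_{x\le y}g(x).
\ee
For $y<0$, the mean number of steps from $y+1$ to $y$ before $T_\nu$ is $\Pi_{y+1,-1}B$. Each starts a stay in $(-\infty,y]$ of mean length $1+2W_y$. So the right side of \eqref{var} equals $2B\Xi_0$.
\end{proof}

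\begin{proof}[Proof of Lemma \ref{succ}]
We first show that for every $\e>0$,
\be\label{stail}
Q(s_1>\e x,\ \b\le x)=o(G(x))\qquad\text{as }x\to\infty.
\ee
The successful excursion visits every $z\in(0,\nu)$. The number of returns to $z$ before hitting $\{0,\nu\}$ is independent of which endpoint is hit. So $s_1=1+\sum_{0<z<\nu}g_z$, where $g_z$ is the mean number of visits to $z$ before hitting $\{0,\nu\}$, starting from $z$. If $\nu\geq 2$, then $g_{\nu-1}\le1/\w_{\nu-1}\le2$. Give the edge $\{j-1,j\}$ the resistance $e^{V_j}$. Then $g_z$ is the total conductance at $z$ times the effective resistance from $z$ to $\{0,\nu\}$. Thus, for $z\le\nu-2$,
\[
g_z\le(e^{-V_z}+e^{-V_{z+1}})\,r_z,\qquad r_z=\min(R_{0,z-1},\,B-R_{0,z-1}).
\]

Fix $\d\in(0,1)$ and put $v=2\log(1/\d)$. Let $\mathcal B$ be the event that some $z<\nu$ has $V_z\le v$ and $r_z>\d x/2$. Stopping at the first $z<\nu$ with $V_z\le v$ and $R_{0,z-1}>\d x/2$ gives
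\[
P(\mathcal B)\le G(\d x/2)\,G_v(\d x/2)=o(G(x)).
\]
Suppose that $\mathcal B$ fails, that $\b\le x$, and that $x$ is large. If $\min(V_z,V_{z+1})\le v$, then $r_z\le\d x$, because $|r_z-r_{z+1}|\le e^{V_{z+1}}$. Otherwise $e^{-V_z/2}$ and $e^{-V_{z+1}/2}$ are at most $\d$, while $r_z\le x$. In both cases $g_z\le\d x(e^{-V_z/2}+e^{-V_{z+1}/2})$. Hence $s_1\le3+2\d xA$.

Outside $\mathcal B$, the event in \eqref{stail} therefore implies $A\ge\e/(3\d)$ and $\b>\e x$. By Lemma \ref{tail}, this has probability at most $C_\e e^{-c\e/\d}G(x)$. Letting $\d\to0$ proves \eqref{stail}.

Now put $x_j=2^{-j}a$. Then
\[
E_Q[\b s_1;\,\b\le a]\le\e u_2(a)+\sum_{j\ge0}x_j^2\,Q(s_1>\e x_j/2,\ \b\le x_j).
\]
Since $\sum_jx_j^2G(x_j)\le Cu_2(a)$ and $u_2(a)\to\infty$, the last sum is $o(u_2(a))$ by \eqref{stail}.
\end{proof}

\section{Weak weak quenched limits for $\S_n$}\label{expo}

\begin{proof}[Proof of Proposition \ref{Slim}]
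Let $\vec\tau_i\in\R^k$ be i.i.d.\ vectors of independent standard exponentials, independent of $\w$. Let $\vec1=(1,\dots,1)$. The $k$ replicas form the partial sum process of
\[
U_i=\big(\b_i\vec\tau_i-u_1(a)\vec1\,\big)/a .
\]
We apply Lemma \ref{JS}, with $\mathcal F_i$ generated by $\{\w_x:x<\nu_i\}$ and $\vec\tau_1,\dots,\vec\tau_i$.

\emph{Independent copies.} For $y\in\R^k$ let
\[
\psi_y(x)=Ee^{\mathrm ix\,y\cdot\vec\tau_1}-1-\mathrm i(y\cdot\vec1\,)(x\wedge1).
\]
The function $\psi_y(x)/(x^2\wedge1)$ is bounded and continuous on $[0,\infty)$, with value $-((y\cdot\vec1\,)^2+|y|^2)/2$ at $0$. Since $N(u_1(a)/a)^2\to0$, condition \eqref{L} gives
\[
N\log Ee^{\mathrm iy\cdot U_1}=NE_Q\psi_y(\b/a)+o(1)\longrightarrow-\frac{\s^2}2\big((y\cdot\vec1\,)^2+|y|^2\big)+\int\psi_y\,d\L .
\]
This is the L\'evy exponent of $k$ copies of \eqref{Z} that share $\mathsf B$ and $\mathcal N$, with $\s'=\s$ and $\gamma=0$.

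\emph{Conditional expectations.} Let $f$ be Lipschitz and constant outside a ball. By \eqref{rec}, $E[f(U_i)|\mathcal F_{i-1}]=\phi(Y_{i-1})$, where
\[
\phi(y)=Ef\Big(\frac{(\alpha_1+2By)\vec\tau_1-u_1(a)\vec1}a\Big),\qquad y\ge0 .
\]
As $\alpha_1\ge2B$, the integrand does not depend on $y$ when $B|\vec\tau_1|/a$ exceeds a constant. Therefore
\be\label{lip}
\operatorname{Lip}(\phi)\le CE\big[(B|\vec\tau_1|/a)\wedge1\big]\le Cu_1(a)/a=o(N^{-1/2}).
\ee

Under $Q$ the sequence $(Y_i)$ is a stationary Markov chain with finite variance. By \eqref{rec}, its transition operator $\mathcal P$ multiplies Lipschitz constants by at most $E_Pq_1<1$. Hence $\Phi=\sum_{j\ge0}(\mathcal P^j\phi-E_Q\phi(Y_0))$ is well defined, and $\operatorname{Lip}(\Phi)\le C\operatorname{Lip}(\phi)$. Moreover
\[
\sum_{i=1}^j\big(\phi(Y_{i-1})-E_Q\phi(Y_0)\big)=\Phi(Y_0)-\Phi(Y_j)+\sum_{i=1}^j\big(\Phi(Y_i)-\mathcal P\Phi(Y_{i-1})\big),
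\]
and the last sum is a martingale. We use Doob's inequality and the bound $E_Q\max_{j\le Nt}Y_j^2\le CN$. They show that the maximum over $j\le Nt$ of the modulus of the left side has second moment at most $CN\operatorname{Lip}(\phi)^2$. This tends to $0$ by \eqref{lip}.

Finally, $|E\mathsf h(U_1)|\le Cu_1(a)/a$. Together with \eqref{lip} for the coordinates of $\mathsf h$, this gives $NE\big|E[\mathsf h(U_1)|\mathcal F_0]\big|^2\to0$. So Lemma \ref{JS} applies.
\end{proof}

\section{The tails of $\b$ and $W$}\label{tails}

Theorem \ref{main} follows from Theorem \ref{sub} and the next proposition.

\begin{prop}\label{equiv}
Let $\k\in(0,2]$. Then $\b$ satisfies $(\mathrm R_\k)$ under $Q$ if and only if $W$ satisfies $(\mathrm R_\k)$ under $P$. For $\k=2$ this happens if and only if $E_P\rho_0^2=1$. When these conditions hold,
\[
F(2x)\sim\bar\nu\,\Theta(\k)H(x)\quad(\k<2),\qquad u_2(x)\sim\bar\nu\,\Theta(2)E_P(2W\wedge x)^2\quad(\k=2).
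\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Case I: $E_P\rho_0^2\ge1$.} By Theorem \ref{sub}, each of (ii) and (iii) holds if and only if \eqref{L} holds along the integers, for some $a_n$ and some $(\s,\L)\ne(0,0)$. Suppose that this is so. The first computation of Section \ref{expo}, with $\vec\tau_1$ replaced by $1$, shows that normalized sums of $\fl{n/\bar\nu}$ independent copies of $\b$ have a nondegenerate limit. Hence $\b$ satisfies some $(\mathrm R_\k)$, and Proposition \ref{equiv} gives (i).

Conversely, assume (i) and choose $a=a_n$ as in (a) or (b). We use Proposition \ref{equiv} and Karamata's theorem \cite{BGT}. For $\k<2$ they give \eqref{L} with $\s=0$ and $\L(x,\infty)=\Theta(\k)x^{-\k}$. For $\k=2$ they give \eqref{L} with $\L=0$ and $\s^2=\Theta(2)=1+2E_PW=1/\vp$.

It remains to identify $\gamma$. By Lemma \ref{mom}, $E_P\rho_0^r<1$ for $0<r<\k$, so $\nu$ has exponential tails. By \eqref{scale},
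\[
\frac na\Big|D(a)-\frac{u_1(a)}{\bar\nu}\Big|\le C\,\frac{nu_1(a)}a\,G(a)^{1/2}\to0 .
\]
Also $E_Q\b=\bar\nu/\vp$ for $\k>1$, by \eqref{kac}. Thus $\gamma$ is the limit of $\frac Na\int_0^aF$, of $NF(a)$, or of $-\frac Na\int_a^\infty F$, according as $\k<1$, $\k=1$ or $\k>1$. This limit is $\gamma_{\l,\k}$ for $\k<2$ and $0$ for $\k=2$.

\textbf{Case II: $E_P\rho_0^2<1$.} Now $E_PW^2<\infty$, so (i) holds with $\k=2$, and we only need to prove (c). Put $\bar\rho=E_P\rho_0<1$. The argument for \eqref{var}, with $1$ in place of $\nu$, gives $\Var_\w T_1\le(1+2W)^2+2\rho_0\Xi_0$. Hence $0<\s'^2<\infty$. The increments $T_j-T_{j-1}$ are independent under $P_\w$, and the ergodic theorem verifies Lindeberg's condition. So for a.e.\ $\w$ the process $(T_{nt}-E_\w T_{nt})/\sqrt n$ converges in law to $\s'\mathsf B'$.

The variables $\xi_j=(\rho_j-\bar\rho)(1+W_{j-1})$ are stationary ergodic martingale differences, and
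\[
W_j-E_PW=\bar\rho\,(W_{j-1}-E_PW)+\xi_j .
\]
Thus $\Var\xi_0=(1-\bar\rho^2)\Var W$. Also $\sum_{j<nt}(W_j-E_PW)$ differs from $(1-\bar\rho)^{-1}\sum_{j<nt}\xi_j$ by $o(\sqrt n)$, locally uniformly in $t$. By the martingale invariance principle, $(E_\w T_{nt}-nt/\vp)/\sqrt n\Lra\s\mathsf B$, where
\[
\s^2=4\Var W\,\frac{1+\bar\rho}{1-\bar\rho}=\frac{4\Var W}{\vp}.
\]
These two limits give convergence of the replicas, and Lemma \ref{rep} gives (c).
\end{proof}

To prove Proposition \ref{equiv} we introduce a smoothing operator. Let $\cC$ be the class of smooth functions $f$ on $[0,\infty)$ such that $f(0)=0$ and $f'$ has compact support in $(0,\infty)$. Let $\tilde W$ be the sum of $W$ and an independent uniform variable on $[0,1]$. Then $\Theta(s)=sE\tilde W^{s-1}$. For $f\in\cC$ put
\[
\cK f(w)=E_P\big[f(w(1+W))-f(wW)\big]=E\big[wf'(w\tilde W)\big].
\]
Suppose that $W$ has finite moments of all orders below $\k$. Since $\tilde W$ has a bounded density, $\Theta$ is then holomorphic in $0<\Re s<\k+1$, with $\Theta(\k)>0$. Fubini's theorem gives
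\be\label{mel}
\int_0^\infty\cK f(w)\,w^{-\k-1}dw=\Theta(\k)\int_0^\infty f(w)\,w^{-\k-1}dw .
\ee
The function $\cK f$ is continuous, and by Lemma \ref{tail}(a),
\be\label{Kb}
|\cK f(w)|\le C(w\wedge1)H(1/w).
\ee
Let $\eta$ be a measure on $(0,\infty)$ with $\eta((u,2u])\le CH(u)$ for all $u$. Summing the bound $H(x/2u)H(u)\le CH(x)$ over dyadic intervals gives
\be\label{ui}
\int_{(0,\e x]}\frac wx\,H\Big(\frac xw\Big)\,\eta(dw)\le C\e H(x)\qquad(\e,x>0).
\ee
This applies to the laws of $W$ and $W+\frac12$. By \eqref{occ} it also applies to the renewal measure $\cU=\sum_{j\ge0}P(\Pi_{0,j}\in\cdot\,)$ on $(0,\infty)$.

The key fact is that the same operator $\cK$ leads from $\cU$ to $W$ and from $W$ to $\b$.

\begin{lem}\label{kern}
Suppose that $E_P\rho_0^r<1$ for some $r\in(0,1]$. For $f\in\cC$,
\begin{align}
E_Pf(W/x)&=\int\cK f(w/x)\,\cU(dw),\label{gold}\\
E_Qf\big(\b/(2x)\big)&=\bar\nu\,E_P\,\cK f(W/x)+o(H(x))\qquad\text{as }x\to\infty.\label{bw}
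\end{align}
\end{lem}

Formula \eqref{gold} is a form of Goldie's identity. Since $R_j=\rho_j(1+R_{j+1})$, we have
\[
E_P\,\cK f(\Pi_{0,j}/x)=E_Pf(\Pi_{0,j-1}R_j/x)-E_Pf(\Pi_{0,j}R_{j+1}/x).
\]
The sum over $j\geq0$ telescopes, and it converges absolutely by \eqref{Kb}, \eqref{ui} and $H(u)\le Cu^{-r}$. We prove \eqref{bw} in Appendix \ref{app}.

\begin{proof}[Proof of Proposition \ref{equiv}]
Suppose that either $\b$ or $W$ satisfies $(\mathrm R_\k)$. By Lemma \ref{mom}, $E_P\rho_0^r<1$ and $E_PW^r<\infty$ for all $r\in(0,\k)$. So Lemma \ref{kern} and \eqref{mel} are available.

\textbf{Case I: $\k=2$.} Fatou's lemma gives $E_P\rho_0^2\le1$, and hence $E_P\rho_0^2=1$. Conversely, suppose that $E_P\rho_0^2=1$. Doob's inequality gives $P(M>x)\le x^{-2}$, so $F(x)\le CH(x)\le Cx^{-2}$ by Lemma \ref{tail}. Both second moments are infinite, so both variables satisfy $(\mathrm R_2)$.

Let $\xi$ be $W$ or $\b/2$, and let $g\ge0$ be bounded with $I(g)=\int_0^\infty2g(w)w^{-3}dw\in(0,\infty)$. Then
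\[
\int_0^x2y\,Eg(\xi/y)\,dy=E\Big[\xi^2\int_{\xi/x}^\infty2g(w)w^{-3}dw\Big]\sim I(g)\,E(\xi\wedge x)^2,
\]
because for each $\e$ the event $\{\xi>\e x\}$ contributes $O(1)$ to both sides. Take a nondecreasing $f\neq0$ in $\cC$ and integrate \eqref{bw} in this way. Since $I(\cK f)=\Theta(2)I(f)$, we get the stated asymptotics of $u_2$.

\textbf{Case II: $\k<2$ and $H$ is regularly varying.} By \eqref{Kb} and \eqref{ui}, $E_P\cK f(W/x)/H(x)$ tends to $\int\cK f(w)\k w^{-\k-1}dw$. So by \eqref{bw} and \eqref{mel},
\[
\frac{E_Qf(\b/(2x))}{H(x)}\to\bar\nu\,\Theta(\k)\int_0^\infty f(w)\,\k w^{-\k-1}dw .
\]
Approximating the indicator of $(1,\infty)$ from above and below gives $F(2x)\sim\bar\nu\Theta(\k)H(x)$.

\textbf{Case III: $\k<2$ and $F$ is regularly varying.} We first show that $H\le CF$. Choose a nondecreasing $f\in\cC$ with $\cK f\ge1$ on $[1,2]$. Then \eqref{bw} gives $H(x)-H(2x)\le CF(x)+o(H(x))$. So for large $x$,
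\[
H(x)\le2^{\k/2}H(2x)+CF(x).
\]
We iterate this, using $2^{j\k/2}H(2^jx)\to0$. Potter's bounds \cite[Theorem 1.5.6]{BGT} then give $H(x)\le C\sum_j2^{j\k/2}F(2^jx)\le CF(x)$.

Consequently every sequence $x\to\infty$ has a subsequence along which
\[
\frac{\cU(x\,\cdot)}{F(2x)}\to\upsilon\qquad\text{and}\qquad\frac{P(W/x\in\cdot\,)}{F(2x)}\to\eta
\]
vaguely on $(0,\infty)$. Both limits give mass at most $Cu^{-\k}$ to $(u,2u]$. We can pass to the limit in Lemma \ref{kern}, using \eqref{Kb} and \eqref{ui} near $0$ and Potter's bounds near $\infty$. For all $f\in\cC$ this gives
\be\label{lim}
\int f\,d\eta=\int\cK f\,d\upsilon,\qquad\bar\nu\int\cK f\,d\eta=\int_0^\infty f(w)\,\k w^{-\k-1}dw .
\ee

Fix $f\in\cC$. Put $g_\eta(t)=e^{\k t}\int f(e^{-t}w)\,\eta(dw)$, and define $g_\upsilon$ in the same way. These functions and all their derivatives are bounded. Define the convolution operator
\be\label{Top}
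\cT g(t)=E\big[\tilde W^{\k-1}(\k g-g')(t-\log\tilde W)\big].
\ee
It multiplies $e^{\mathrm iyt}$ by $\Theta(\k-\mathrm iy)$. The second formula for $\cK$ shows that
\[
e^{\k t}\int\cK f(e^{-t}w)\,\eta(dw)=\cT g_\eta(t),
\]
and likewise for $\upsilon$. Applied to the dilates of $f$, the relations \eqref{lim} therefore say that $g_\eta=\cT g_\upsilon$ and that $\cT g_\eta$ is constant. As $\Theta(\k)\neq0$, we can subtract a constant from $g_\upsilon$ to get a bounded function $g$ with $\cT^2g=0$.

We claim that $\cT g=0$. The Fourier transform of $g$ is supported in the set of real zeros of $y\mapsto\Theta(\k-\mathrm iy)$. This set is discrete, because $\Theta$ is holomorphic. Let $\psi$ be a Schwartz function whose Fourier transform has compact support containing at most one such zero $y_0$. Then $\psi*g$ is either zero or a polynomial times $e^{\mathrm iy_0t}$. Since $\psi*g$ is bounded, the polynomial is constant. Hence $\psi*\cT g=\cT(\psi*g)=0$, and a partition of unity proves the claim.

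So $g_\eta$ is constant, and \eqref{lim} gives $\bar\nu\Theta(\k)\int f\,d\eta=\int f(w)\k w^{-\k-1}dw$. This value does not depend on the subsequence. As in Case II, we conclude that $\bar\nu\Theta(\k)H(x)\sim F(2x)$.
\end{proof}

\section{Weak weak quenched limits for the position of the random walk}\label{position}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $X^*_t=\max_{k\le t}X_k$. Choose $r\in(0,1]$ with $E_P\rho_0^r<1$. The probability $P_\w(T_{-y}<\infty)$ is at most the mean number of steps from $1-y$ to $-y$, which is $\Pi_{1-y,-1}R_0$. Taking $r$th moments gives $\P(T_{-y}<\infty)\le Ce^{-cy}$. By the strong Markov property and stationarity,
\[
\P\Big(\max_{k\le u}(X_k^*-X_k)\ge y\Big)\le C(u+1)e^{-cy}.
\]
In $\chi_n$ the time scale is at most polynomial in $n$, and the space scale is at least $c\sqrt n$. We may therefore replace $X$ by $X^*+1$. Call the resulting path $\chi_n^*$.

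If $\k<1$, then $\chi_n^*=\mathfrak I\T_n$, and the limit of $\T_n$ is a stable subordinator, which is strictly increasing and unbounded.

If $\k\ge1$, put $x_n(t)=T_{nt}/b_n$ and $r_n=b_n/a_n$. Then $r_n\to\infty$; for $\k=1$ this is Karamata's theorem. Moreover $\T_n=r_n(x_n-\iota)$ and $\chi_n^*=r_n(\mathfrak Ix_n-\iota)$.

By Theorem \ref{main}, any $k$ replicas of $m_n$ converge jointly to $k$ replicas of $\mu$. Skorohod's representation theorem and Lemma \ref{inv} show that the corresponding copies of $\chi_n^*$ converge jointly to the images of these under $\mathfrak I$ or $\mathfrak R$. Lemma \ref{rep} completes the proof.
\end{proof}

\section{Arithmetic environments}

\begin{proof}[Proof of Theorem \ref{lat}(a)]
Let $\mathfrak m=E_P[\rho_0^\k\log\rho_0]>0$. Tilt the steps of $V$ by $\rho_0^\k$. The renewal theorem for the tilted walk \cite[XI.9]{Fel} gives $e^{\k hj}\,\cU(\{e^{hj}\})\to h/\mathfrak m$ as $j\to\infty$. So $H(x)\ge cx^{-\k}$ for $x\geq1$. Doob's inequality and Lemma \ref{tail} give $F(x)\le CH(x)\le Cx^{-\k}$. Along $x=e^{hk}$ we have, vaguely,
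\[
x^\k\,\cU(x\,\cdot)\to\upsilon:=\frac h{\mathfrak m}\sum_{j\in\Z}e^{-\k hj}\d_{e^{hj}} .
\]
We pass to the limit in Lemma \ref{kern}, as we did for \eqref{lim}. First, $x^\k P(W/x\in\cdot\,)$ converges to a nonzero measure $\eta$ with $\int f\,d\eta=\int\cK f\,d\upsilon$. Next, $x^\k Q(\b/(2x)\in\cdot\,)/\bar\nu$ converges to a nonzero measure $\L$ with $\int f\,d\L=\int\cK f\,d\eta$. The bound on $F$ upgrades this to \eqref{L} with $\s=0$, and Theorem \ref{sub} applies. Replacing $k$ by $k+1$ gives the scaling relation for $\L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lat}(b)]
Since $H(x)$ is of order $x^{-\k}$, the only condition that $W$ could satisfy is $(\mathrm R_\k)$. Suppose that it does. We shall show that $H_1(y)=P(1+W>y)$ agrees a.e.\ on $(0,\infty)$ with a real analytic function. This is absurd, because $H_1=1$ on $(0,1)$ and $H_1(\infty)=0$.

\emph{Step 1: zeros of $\Theta$.} The measure $\eta$ from part (a) is now a multiple of $w^{-\k-1}dw$. So, in the notation of \eqref{Top}, $\cT g_\upsilon=g_\eta$ is constant. The function $g_\upsilon$ has period $h$. Its Fourier coefficient at $y\in(2\pi/h)\Z$ is $\mathfrak m^{-1}\int_\R f(e^{-t})e^{(\k-\mathrm iy)t}dt$, which is nonzero for a suitable $f\in\cC$. Hence
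\be\label{zeros}
\Theta(\k+2\pi\mathrm ik/h)=0\qquad\text{for all integers }k\ne0.
\ee

\emph{Step 2: an expansion of $H_1$.} Let $p_j=P(\rho_0=e^{hj})$ for $j\le1$, so that $0<p_1<1$. Put $\varphi(s)=\sum_{j\le1}p_je^{hjs}$ and $\Psi(s)=E_P(1+W)^s$. Since $E_PW^s=\varphi(s)\Psi(s)$,
\be\label{fe}
(1-\varphi(s))\Psi(s)=\Theta(s),\qquad0<\Re s<\k .
\ee
For $\Re s>0$, the equation $\varphi(s)=1$ says that $z=e^{-hs}$ is a fixed point of $z\mapsto\sum_jp_jz^{1-j}$. This is a self-map of the open unit disc other than the identity, so it has at most one fixed point by Schwarz's lemma. The zeros of $1-\varphi$ in $\Re s>0$ are therefore the points $\k+2\pi\mathrm ik/h$. They are simple, since $\varphi'(\k)=\mathfrak m$.

Expanding $W^s=(1+W)^s(1-\frac1{1+W})^s$ to order $J$ gives
\[
\Theta(s)=\sum_{j=1}^J(-1)^{j+1}\binom sj\Psi(s-j)+\Theta_J(s).
\]
Here $\Theta_J$ is holomorphic in $0<\Re s<\k+J+1$ and grows at most polynomially on closed vertical substrips. We combine this with \eqref{fe} and \eqref{zeros}, and use induction on $J$. It follows that $\Psi$ extends meromorphically to $\Re s>0$, with at most simple poles at $\k,\k+1,\dots$ and no others. It also grows at most polynomially as $|\Im s|\to\infty$ in vertical strips. Near the cancelled zeros of $1-\varphi$ this bound follows from the maximum principle.

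Fix $L>\k$ with $L\notin\k+\Z$ and $e^{hL}>2/p_1$. For $\psi\in C_c^\infty(0,\infty)$, Mellin inversion gives
\[
\int H_1(xy)\psi(y)\,dy=\frac1{2\pi\mathrm i}\int_{\Re s=\k/2}\frac{\Psi(s)}s\,x^{-s}\Big(\int\psi(y)y^{-s}dy\Big)ds .
\]
Move the contour to $\Re s=L$. We obtain $H_1=H_2+H_3$, where $H_2$ is a finite linear combination of the powers $y^{-\k-j}$ and
\be\label{weak}
\Big|\int H_3(xy)\psi(y)\,dy\Big|\le Cx^{-L}\qquad(x\ge1).
\ee
The constant is uniform over bounded subsets of $C_c^\infty(0,\infty)$.

\emph{Step 3: analyticity.} The recursion for $W$ gives $H_1(x+1)=\sum_{j\le1}p_jH_1(e^{-hj}x)$ for $x>0$. Solving for the term $j=1$, we get $H_1=\cS H_1$ on $(0,\infty)$, where
\[
\cS g(y)=\frac1{p_1}\Big(g(e^hy+1)-\sum_{j\le0}p_j\,g(e^{h(1-j)}y)\Big).
\]
By induction, $\cS^kg(y)=\sum_ic_i\,g(x_i(y+t_i))$ with
\[
\sum_i|c_i|\le(2/p_1)^k,\qquad x_i\ge e^{hk},\qquad0\le t_i\le1/(e^h-1).
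\]
The translates $\psi(\cdot-t_i)$ of a test function stay in a bounded subset of $C_c^\infty(0,\infty)$. So \eqref{weak} and the choice of $L$ show that $\cS^kH_3\to0$ as distributions on $(0,\infty)$. Hence $\cS^kH_2\to H_1$ in the same sense.

The function $g_0=\cS H_2-H_2$ is holomorphic in $\Re y>0$. For large $|y|$ it is a convergent series in the powers $y^{-\k-j}$. On $(0,\infty)$ it equals $H_3-\cS H_3$, so it also satisfies \eqref{weak}. Its coefficients with $\k+j<L$ must therefore vanish, and $|g_0(y)|\le C|y|^{-L}$ for large $|y|$. It follows that
\[
\cS^kH_2=H_2+\sum_{l<k}\cS^lg_0
\]
converges locally uniformly in $\Re y>0$. The limit is holomorphic and agrees a.e.\ with $H_1$ on $(0,\infty)$. This is the desired contradiction, and Theorem \ref{main} finishes the proof.
\end{proof}

\appendix
\section{Proof of the estimate \eqref{bw}}\label{app}

Put $w_j=W_j+\frac12$, so that $\b/2=\sum_{j=0}^{\nu-1}w_j$. Let $\zeta$ be the first $j\ge1$ with $\theta^j\w\in\mathcal R$, and let $\Gamma=\sum_{0<j<\zeta}w_j$. Define
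\[
\Phi=f\Big(\frac{w_0+\Gamma}x\Big)-f\Big(\frac\Gamma x\Big),\qquad\Phi'=f\Big(\frac{W_0(1+R_1)}x\Big)-f\Big(\frac{W_0R_1}x\Big).
\]
On $\mathcal R$ the sum $\sum_{j<\nu}\Phi(\theta^j\w)$ telescopes to $f(\b/(2x))$. So \eqref{kac} gives $E_Qf(\b/(2x))=\bar\nu E_P\Phi$. Since $R_1$ is an independent copy of $W_0$, we also have $E_P\Phi'=E_P\cK f(W/x)$. It thus suffices to show that $E_P|\Phi-\Phi'|=o(H(x))$.

Let $M_-=\sup_{i\le0}\Pi_{i,0}\le W_0$. Then $\zeta=\min\{j\ge1:M_-\Pi_{1,j-1}<1\}$, and
\[
\Gamma=W_0R_{1,\zeta-1}+\Gamma',\qquad\text{where}\quad\Gamma'=\sum_{0<j<\zeta}\Big(\frac12+\sum_{i=1}^j\Pi_{i,j}\Big).
\]
Both $|\Phi|$ and $|\Phi'|$ are at most $C((w_0/x)\wedge1)$. Choose $c_0>0$ so that $f=0$ on $[0,2c_0]$, and fix $\d\in(0,c_0)$ and $\e>0$. We consider three events.

\emph{The event $\{\Gamma'>\d x\}$.} The interval $[1,\zeta)$ consists of the first $J$ ladder blocks of $\theta\w$, for some $J\ge0$. Let $\mathcal G=\s(\w_y:y\le0)$. By Markov's inequality, $P(J>k|\mathcal G)\le W_0(E_Pq_1)^k$. On $\{J\le k\}$, the variable $2\Gamma'$ is bounded by a function of the first $k$ blocks of $\theta\w$. This function is independent of $\mathcal G$ and is stochastically dominated by $\b_1+\dots+\b_k$ under $Q$. Take $k=\lceil\log^2x\rceil$ and fix $L>K/r$. On $\{W_0\le x^L\}$, Lemma \ref{tail} gives
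\[
P(\Gamma'>\d x\,|\,\mathcal G)\le x^L(E_Pq_1)^k+kF(\d x/k)\le C_\d(\log x)^CH(x).
\]
Also $E_P[(w_0/x)\wedge1]\le Cx^{-r}$, and $H(x^L)\le Cx^{-rL}=o(H(x))$. So this event contributes $o(H(x))$.

\emph{The event $\{\Gamma'\le\d x,\ w_0\le\e x\}$.} Here $\Phi$ and $\Phi'$ both vanish unless $w_0(1+R_1)>c_0x$. Given $\mathcal G$, this has probability at most $CH(x/w_0)$. By \eqref{ui}, the contribution is at most $C\e H(x)$.

\emph{The event $\{\Gamma'\le\d x,\ w_0>\e x\}$.} We have $P(w_0>\e x)\le C_\e H(x)$. Dropping $\Gamma'$ from $\Gamma$ changes $\Phi$ by at most $C\d$. Now condition on $\{w_0>\e x\}$ and let $x\to\infty$. By Lemma \ref{tail}(b) and the polynomial lower bound on $H$, we have $M_-\to\infty$ in probability. The conditioning does not affect the environment to the right of $0$. Hence $R_{1,\zeta-1}/R_1\to1$ in probability, with the convention $0/0=1$, and also $w_0/W_0\to1$. The function $t\mapsto f(e^t)$ is bounded and uniformly continuous. So this event contributes at most $C_\e(\d+o(1))H(x)$.

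Letting $x\to\infty$, then $\d\to0$, and then $\e\to0$ proves \eqref{bw}.\qed

\begin{thebibliography}{JMRS09}

\bibitem[Ald85]{Ald} D.~Aldous. Exchangeability and related topics. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIII}, Lecture Notes in Math.\ 1117. Springer, 1985.

\bibitem[Ali99]{Ali} S.~Alili. Asymptotic behaviour for random walks in random environments. \emph{J. Appl. Probab.}, 36:334--349, 1999.

\bibitem[BGT87]{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem[BJMW11]{BJMW} K.~Bartkiewicz, A.~Jakubowski, T.~Mikosch, and O.~Wintenberger. Stable limits for sums of dependent infinite variance random variables. \emph{Probab. Theory Related Fields}, 150:337--372, 2011.

\bibitem[BK20]{BK} B.~Basrak and P.~Kevei. Limit theorems for branching processes with immigration in a random environment. arXiv:2002.00634.

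\bibitem[DG12]{DG} D.~Dolgopyat and I.~Goldsheid. Quenched limit theorems for nearest neighbour random walks in 1D random environment. \emph{Comm. Math. Phys.}, 315:241--277, 2012.

\bibitem[ESTZ13]{ESTZ} N.~Enriquez, C.~Sabot, L.~Tournier, and O.~Zindy. Quenched limits for the fluctuations of transient random walks in random environment on $\Z$. \emph{Ann. Appl. Probab.}, 23:1148--1187, 2013.

\bibitem[Fel71]{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II. Wiley, second edition, 1971.

\bibitem[Gol91]{Gol} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.}, 1:126--166, 1991.

\bibitem[Gol07]{Gsh} I.~Goldsheid. Simple transient random walks in one-dimensional random environment: the central limit theorem. \emph{Probab. Theory Related Fields}, 139:41--64, 2007.

\bibitem[Gri75]{Gri} A.~K. Grincevi\v{c}ius. One limit distribution for a random walk on the line. \emph{Lithuanian Math. J.}, 15:580--589, 1975.

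\bibitem[JMRS09]{JMRS} M.~Jacobsen, T.~Mikosch, J.~Rosi\'nski, and G.~Samorodnitsky. Inverse problems for regular variation of linear filters, a cancellation property for $\sigma$-finite measures and identification of stable laws. \emph{Ann. Appl. Probab.}, 19:210--242, 2009.

\bibitem[JS03]{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, second edition, 2003.

\bibitem[JSz20]{JSz} A.~Jakubowski and Z.~S. Szewczak. Truncated moments of perpetuities and a new central limit theorem for GARCH processes without Kesten's regularity. arXiv:2004.12355.

\bibitem[Kes73]{Kes} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.}, 131:207--248, 1973.

\bibitem[Kev15]{Kev1} P.~Kevei. A note on the Kesten--Grincevi\v{c}ius--Goldie theorem. arXiv:1512.07262.

\bibitem[Kev16]{Kev2} P.~Kevei. Implicit renewal theory in the arithmetic case. arXiv:1609.07339.

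\bibitem[KKS75]{KKS} H.~Kesten, M.~V. Kozlov, and F.~Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.}, 30:145--168, 1975.

\bibitem[Pet09]{Pet} J.~Peterson. Quenched limits for transient, ballistic, sub-Gaussian one-dimensional random walk in random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45:685--709, 2009.

\bibitem[PS11]{PS12} J.~Peterson and G.~Samorodnitsky. Weak weak quenched limits for the path-valued processes of hitting times and positions of a transient, one-dimensional random walk in a random environment. arXiv:1112.3919.

\bibitem[PS13]{PS13} J.~Peterson and G.~Samorodnitsky. Weak quenched limiting distributions for transient one-dimensional random walk in a random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:722--752, 2013.

\bibitem[PZ09]{PZ} J.~Peterson and O.~Zeitouni. Quenched limits for transient, zero speed one-dimensional random walk in random environment. \emph{Ann. Probab.}, 37:143--188, 2009.

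\bibitem[Sol75]{Sol} F.~Solomon. Random walks in a random environment. \emph{Ann. Probab.}, 3:1--31, 1975.

\bibitem[Whi02]{Whi} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.

\bibitem[Zei04]{Zei} O.~Zeitouni. Random walks in random environment. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math.\ 1837, pages 189--312. Springer, 2004.

\end{thebibliography}

\end{document}
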